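\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\krein}{{Kre\v{\i}n }}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ls}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ot}{\stackrel{o.t.}{=}}
\newcommand{\dw}{d_{\rm w}}

\begin{document}
\allowdisplaybreaks
\title{Identifying Graph Root Distributions by Counting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph root distribution generates a random network by attaching independent vectors to the nodes and using their indefinite inner products as edge probabilities. Lei proved that, when its positive and negative components are uncorrelated, such a distribution is determined by the law of the network up to a pair of orthogonal transforms. His proof rests on the uniqueness theorem for graphons and on Kallenberg's theorem on spectral representations of exchangeable arrays. We give a short proof that uses neither, under a weaker moment condition. The densities of paths between two nodes are moments of a signed measure, and the masses of this measure on the two half-lines give the two inner products of the node vectors. We also give a short proof of Lei's error bounds for spectral embedding, with an improved rate for the node vectors.
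\end{abstract}

\section{Introduction}
Many statistical models for networks explain the observed edges through hidden attributes of the nodes. Before estimating the distribution of these attributes, one has to know how much of it the network determines. For exchangeable random graphs the classical parameter is a graphon \citep{Aldous81,Hoover79,Lovasz12}, which is determined only up to measure-preserving changes of variable.

\citet{Lei21} introduced a more geometric parameter, the \emph{graph root distribution} (GRD). This is the law of a random vector $Z=(X,Y)$ in a product of two Hilbert spaces, and nodes $i$, $j$ are joined with probability $\ip{X_i}{X_j}-\ip{Y_i}{Y_j}$. His central result is that square-integrable GRDs with uncorrelated components, taken up to separate orthogonal transforms of $X$ and $Y$, parameterize the random graphs generated by trace-class graphons. Existence follows at once from the spectral decomposition. The substance lies in identifiability (his Theorem 3.4), which he proves in three stages. He converts each GRD into a graphon by inverse transform sampling, passes from the binary graph to the array of edge probabilities by the uniqueness theorem for graphons, and then applies Theorem 4.1$'$ of \citet{Kallenberg89} on spectral representations of exchangeable arrays.

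The aim of this paper is to show that none of these stages is needed. Our contributions are as follows.
\begin{enumerate}
\item We prove identifiability in about a page (Section \ref{subsec:ident}). The tools are the strong law of large numbers, the spectral theorem, Weierstrass approximation and inner regularity of measures. No graphon appears, and repeated eigenvalues need no special treatment.
\item The proof needs second moments only for linear functionals of $Z$. It therefore covers every GRD produced by Lei's existence theorem, whether or not the graphon is trace-class.
\item We reprove Lei's two estimation theorems for dense graphs from one deterministic lemma (Section \ref{sec:est}). The lemma replaces his chain of three perturbation arguments, and improves the squared error of the $p$-dimensional embedding from $n^{-(\alpha-1)/(2\beta)}+p^{2\beta+1}/n$ to $p^{2\beta}/n$, where $\alpha,\beta$ describe the eigenvalue decay and gaps. This part is independent of the first two.
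\end{enumerate}

\subsection*{Related work.}
The ideas in our identifiability proof have precedents. Its last step, which builds an isometry between two samples and applies the law of large numbers, is Vershik's proof of Gromov's reconstruction theorem \citep{Vershik04}. \citet[Lemma 4]{Panchenko10} used it in Hilbert space, with the Gram matrix given. Here we see only Bernoulli variables whose means are a difference of two Gram matrices. Replacing an edge by longer paths and recovering it through the spectrum is a device of \citet{BCL10}, who use it in one step of their proof of the uniqueness theorem for graphons. Counts of common neighbors are a familiar way to remove edge noise \citep{Lovasz12,ZLZ17}. Recently \citet{SR26} showed that densities of paths with one root determine the spectral coordinates of a node, for finite-rank graphons with simple eigenvalues and no eigenfunction orthogonal to the constants. Our observation is that paths with two roots yield both Gram matrices without any such condition, so that Vershik's argument applies directly.

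In finite dimensions a GRD gives a generalized random dot product graph \citep{RCTP22}, whose ambiguities are discussed by \citet{ATP20}. Spectral embedding for kernels of infinite rank is studied by \citet{TC25}. Our estimation proof treats sampled eigenfunctions as approximate eigenvectors, in the spirit of \citet{KG00}, and uses classical residual bounds \citep{Parlett98}.

\section{Background}
\subsection{Exchangeable random graphs and graphons}
A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It generates a random graph on $\mathbb N$ by drawing independent uniform variables $s_i$ and then joining each pair $i<j$ independently with probability $W(s_i,s_j)$. We write $\mathbf A=(A_{ij})$ for the adjacency array, which is symmetric with zero diagonal. Graphons $W,W'$ are \emph{weakly isomorphic} if $W(h(s),h(t))=W'(h'(s),h'(t))$ almost everywhere for some measure-preserving maps $h,h'$ of $[0,1]$.

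As an integral operator, $W$ has an $L^2$-convergent expansion
\begin{equation}\label{eq:spec}
W(s,t)=\sum_j\lambda_j\phi_j(s)\phi_j(t)-\sum_j\gamma_j\psi_j(s)\psi_j(t),
\end{equation}
with $\lambda_j,\gamma_j>0$ and the $\phi_j,\psi_j$ jointly orthonormal. Following \citet{Lei21}, $W$ has a \emph{strong spectral decomposition} if $\sum_j\lambda_j\phi_j^2+\sum_j\gamma_j\psi_j^2<\infty$ almost everywhere. Integrating shows that this holds when $W$ is \emph{trace-class}, that is, when $\sum_j\lambda_j+\sum_j\gamma_j<\infty$.

\subsection{Graph root distributions}
Let $\Hs_+=\Hs_-=\ell^2$ and $\K=\Hs_+\times\Hs_-$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the usual Hilbert inner product and norm, and set $J(x,y)=(x,-y)$. The \krein inner product on $\K$ is $\ip{z}{Jz'}$.

\begin{definition}[Graph root distribution]
A Borel probability measure $F$ on $\K$ is a GRD if $\ip{Z_1}{JZ_2}\in[0,1]$ almost surely for independent $Z_1,Z_2\sim F$. It generates a random graph by drawing independent $Z_i\sim F$ and then joining each pair $i<j$ independently with probability $\ip{Z_i}{JZ_j}$.
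\end{definition}

Let $Z=(X,Y)\sim F$. We call $F$ \emph{square-integrable} if $\E\|Z\|^2<\infty$, and \emph{weakly square-integrable} if $\sup_{\|v\|\le1}\E\ip{Z}{v}^2<\infty$. The first condition implies the second. Under the second there is a bounded positive semidefinite operator $C$ with
\begin{equation}\label{eq:C}
\E\big[\ip{u}{Z}\ip{Z}{v}\big]=\ip{u}{Cv}\qquad(u,v\in\K).
\end{equation}
The components are \emph{uncorrelated} if $C$ is block diagonal, $C=C_+\oplus C_-$. In that case
\[
T:=JC=CJ=C_+\oplus(-C_-)
\]
is self-adjoint. Put $\Ls_\pm=(\ker C_\pm)^\perp\subseteq\Hs_\pm$. By separability, a closed subspace $V$ contains $X$ almost surely if and only if $\E\ip{X}{v}^2=0$ for all $v\perp V$. Hence $\Ls_+$ is the smallest closed subspace containing $X$ almost surely, and likewise $\Ls_-$ for $Y$. Primes denote the corresponding objects for a second GRD $F'$.

\begin{definition}[Equivalence up to orthogonal transforms]\label{def:ot}
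We write $F\ot F'$ if there are linear isometries $Q_\pm$ from $\Ls_\pm$ onto $\Ls'_\pm$ such that $(Q_+X,Q_-Y)\sim F'$.
\end{definition}

\paragraph{Two conventions}
As in Lei's proof, second moments are not centered and unused directions are discarded. Both conventions are necessary. The point masses at $\frac12(e_1\cosh t,e_1\sinh t)$, $t\ge0$, have zero centered covariance and generate the same graph, yet are inequivalent. The laws $\sum_j2^{-j}\delta_{(e_j,0)}$ and $\sum_j2^{-j}\delta_{(e_{j+1},0)}$ generate the same graph, yet no orthogonal transform of all of $\ell^2$ relates them. Whenever $\Ls_\pm$ and $\Ls_\pm'$ have equal codimensions, $Q_\pm$ extend to orthogonal transforms of $\Hs_\pm$.

\subsection{Two facts from measure theory}
Besides the scalar law of large numbers we use the following facts about a Borel probability measure $\nu$ on a Polish space \citep[Sections 7.1 and 11.4]{Dudley02}.
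\begin{itemize}
\item[(F1)] The measure of a Borel set is the supremum of the measures of its compact subsets.
\item[(F2)] The empirical measures of an iid sequence from $\nu$ converge weakly to $\nu$ almost surely.
\end{itemize}

\section{Existence and identifiability of GRD}\label{sec:grd}
\subsection{Existence}
For completeness we recall Lei's construction, recording the second moments.

\begin{theorem}[Existence]\label{thm:exist}
If $W$ has a strong spectral decomposition, then its random graph is generated by a weakly square-integrable GRD $F_W$ with uncorrelated components. If $W$ is trace-class, then $F_W$ is square-integrable.
\end{theorem}
\begin{proof}
Set $Z(s)=\big((\lambda_j^{1/2}\phi_j(s))_j,(\gamma_j^{1/2}\psi_j(s))_j\big)$, padded with zeros if necessary. By assumption $Z(s)\in\K$ for almost every $s$. So the series \eqref{eq:spec} converges almost everywhere to $\ip{Z(s)}{JZ(t)}$, which must agree with its $L^2$ limit $W(s,t)$. Let $F_W$ be the law of $Z(s)$ for uniform $s$. Orthonormality gives $C={\rm diag}(\lambda_j)\oplus{\rm diag}(\gamma_j)$ and $\E\|Z\|^2=\sum_j\lambda_j+\sum_j\gamma_j$.
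\end{proof}

\subsection{Identifiability}\label{subsec:ident}
The following theorem contains Theorem 3.4 of \citet{Lei21}, which is the square-integrable case.

\begin{theorem}[Identifiability]\label{thm:main}
Let $F,F'$ be weakly square-integrable GRDs with uncorrelated components. They generate random graphs with the same law if and only if $F\ot F'$.
\end{theorem}

The idea is to read the node vectors off a single infinite graph. For a sequence $z_i=(x_i,y_i)$ in $\K$, define
\[
w_k(i,j)=\ip{z_i}{JT^{k-1}z_j}\qquad(k\ge1).
\]
For $i\neq j$, this is the edge probability when $k=1$, and the density of paths of length $k$ from $i$ to $j$ when $k\ge2$. Path densities are long-run averages, so the graph reveals them. If $C$ is diagonal, then $w_k(i,j)$ is the $(k-1)$th moment of
\[
\sum_m x_{im}x_{jm}\,\delta_{\lambda_m}-\sum_m y_{im}y_{jm}\,\delta_{-\gamma_m}.
\]
The two components sit on opposite sides of the origin, so the moments separate them.

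\begin{definition}[Typical pair]
A sequence $\mathbf z\in\K^{\mathbb N}$ and an adjacency array $\mathbf a$ form a \emph{typical pair} for $F$ if, as $n\to\infty$,
\begin{itemize}
\item[\rm(T1)] $n^{-1}\sum_{l\le n}a_{il}a_{lj}\to w_2(i,j)$ for all $i\ne j$;
\item[\rm(T2)] $n^{-1}\sum_{l\le n,\,l\ne i}w_k(i,l)a_{lj}\to w_{k+1}(i,j)$ for all $k\ge2$ and all $i,j$, including $i=j$;
\item[\rm(T3)] $n^{-1}\sum_{l\le n}\delta_{z_l}\to F$ weakly, and every $z_l$ lies in $\Ls_+\times\Ls_-$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:typ}
Let $F$ be as in Theorem \ref{thm:main}. The node vectors and the graph generated by $F$ almost surely form a typical pair.
\end{lemma}
\begin{proof}
Property (T3) follows from (F2) and the description of $\Ls_\pm$. Fix $i,j$ and condition on $Z_i,Z_j$. The summands with $l\notin\{i,j\}$ in (T1) or (T2) are then iid and integrable. Averaging first over the edges and then using \eqref{eq:C}, their mean is
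\begin{align*}
\E\big[w_k(i,l)\,w_1(l,j)\mid Z_i,Z_j\big]
&=\E\big[\ip{T^{k-1}JZ_i}{Z_l}\ip{Z_l}{JZ_j}\mid Z_i,Z_j\big]\\
&=\ip{T^{k-1}JZ_i}{CJZ_j}=w_{k+1}(i,j),
\end{align*}
with $k=1$ in the case of (T1). Apply the strong law of large numbers to each of these countably many averages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $Q_+\oplus Q_-$ preserves edge probabilities, which proves the ``if'' part. Suppose now that the two graph laws agree.

\emph{Step 1: a common graph.} By Lemma \ref{lem:typ} and (F1), there is a compact set of $F$-typical pairs with probability greater than $1/2$, in the product topology. Its projection to the space of graphs is compact and has probability greater than $1/2$. The same holds for $F'$, so the two projections meet. We obtain one array $\mathbf a$ and two sequences $\mathbf z,\mathbf z'$ such that $(\mathbf z,\mathbf a)$ is typical for $F$ and $(\mathbf z',\mathbf a)$ is typical for $F'$.

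\emph{Step 2: equal path densities.} By (T1), $w_2(i,j)=w_2'(i,j)$ for $i\ne j$. The left side of (T2) involves only $\mathbf a$ and off-diagonal values of $w_k$. By induction,
\begin{equation}\label{eq:paths}
w_k(i,j)=w_k'(i,j)\qquad\text{for all }k\ge3\text{ and all }i,j.
\end{equation}

\emph{Step 3: equal Gram matrices.} Let $\Pi$ be the projection-valued spectral measure of $T$. Then $\mu_{ij}(\cdot)=\ip{z_i}{J\Pi(\cdot)z_j}$ is a finite signed measure with compact support, and $w_k(i,j)=\int t^{k-1}\,\mu_{ij}(dt)$. By \eqref{eq:paths}, the measures $t^2\mu_{ij}(dt)$ and $t^2\mu'_{ij}(dt)$ have the same moments. By Weierstrass approximation they are equal, so $\mu_{ij}=\mu'_{ij}$ on $\mathbb R\setminus\{0\}$.

Since $T=C_+\oplus(-C_-)$, the operators $\Pi((0,\infty))$ and $\Pi((-\infty,0))$ are the projections onto $\Ls_+\times\{0\}$ and $\{0\}\times\Ls_-$. By (T3), $\mu_{ij}$ therefore gives the two half-lines the masses $\ip{x_i}{x_j}$ and $-\ip{y_i}{y_j}$. Hence
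\begin{equation}\label{eq:gram}
\ip{x_i}{x_j}=\ip{x'_i}{x'_j},\qquad\ip{y_i}{y_j}=\ip{y'_i}{y'_j}\qquad\text{for all }i,j.
\end{equation}

\emph{Step 4: equal distributions.} Let $V\subseteq\Ls_+$ be the closed span of the $x_i$. The closed set $V\times\Hs_-$ has full mass under each empirical measure in (T3), hence under $F$. So $V=\Ls_+$, and the same argument applies to the $y_i$, $x_i'$ and $y_i'$. By \eqref{eq:gram}, the assignments $x_i\mapsto x_i'$ and $y_i\mapsto y_i'$ extend to linear isometries $Q_\pm$ from $\Ls_\pm$ onto $\Ls_\pm'$. The continuous map $Q_+\oplus Q_-$ sends $n^{-1}\sum_{l\le n}\delta_{z_l}$ to $n^{-1}\sum_{l\le n}\delta_{z'_l}$ for every $n$. By (T3) it sends $F$ to $F'$.
\end{proof}

Theorems \ref{thm:exist} and \ref{thm:main} give Corollary 3.6 of \citet{Lei21}. The deduction, in Appendix \ref{app:grd}, again does not use the uniqueness theorem for graphons.

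\begin{corollary}[Graphons and GRDs]\label{cor:corr}
The map $W\mapsto F_W$ induces a bijection from trace-class graphons, modulo weak isomorphism, to square-integrable GRDs with uncorrelated components, modulo $\ot$.
\end{corollary}

\section{Estimation of graph root distributions}\label{sec:est}
We now observe only the adjacency matrix $\mathbf A_n$ of the first $n$ nodes, and wish to recover $Z_1,\dots,Z_n$ and $F$.

\paragraph{Notation}
For $z\in\K$, let $z^{(p)}$ keep the first $p$ coordinates of each component and set the others to zero. Let $\mathbf Z^{(p)}$ be the $n\times2p$ matrix of the retained coordinates of $Z_1,\dots,Z_n$. The Wasserstein distance $\dw(F,F')$ is the infimum of $\E\|Z-Z'\|$ over couplings of $F$ and $F'$. The symbol $\lesssim$ hides constants that do not depend on $n$ or $p$.

\subsection{The spectral embedding}
Take unit eigenvectors for the $p$ largest positive eigenvalues of $\mathbf A_n$, and multiply each by the square root of its eigenvalue. Do the same for $-\mathbf A_n$, using zero vectors if there are too few eigenvalues. These are the $2p$ columns of Lei's estimator $\hat{\mathbf Z}$. Let $\hat F_A$ be the empirical distribution of its rows, viewed as points of $\K$.

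The data do not determine the signs of the columns. We choose each to have nonnegative inner product with the matching column of $\mathbf Z^{(p)}$. Any other choice changes $\hat F_A$ by an orthogonal transform.

\subsection{Recovering the node vectors}
We work under Lei's assumptions.
\begin{itemize}
\item[(A1)] $C={\rm diag}(\lambda_j)\oplus{\rm diag}(\gamma_j)$.
\item[(A2)] There are $0<c_1\le c_2$ and $1<\alpha\le\beta$ such that, for all $j\geq 1$, $c_1j^{-\alpha}\le\lambda_j\le c_2j^{-\alpha}$ and $\lambda_j-\lambda_{j+1}\ge c_1j^{-\beta}$. The same bounds hold for $(\gamma_j)$.
\item[(A3)] $\E\|Z\|^4<\infty$.
\end{itemize}

\begin{theorem}[Node vectors]\label{thm:nodes}
Under (A1--A3), if $p=o(n^{1/(2\beta+\alpha)})$, then
\[
n^{-1}\|\hat{\mathbf Z}-\mathbf Z^{(p)}\|_F^2=O_P(p^{2\beta}/n).
\]
\end{theorem}

This implies Theorem 4.1 of \citet{Lei21}, where the bound is $O_P(n^{-(\alpha-1)/(2\beta)}+p^{2\beta+1}/n)$. The proof rests on the fact that the columns of $\mathbf Z^{(p)}$ are already approximate eigenvectors of $\mathbf A_n$, so no intermediate embedding is needed. Define $S:\K\to\mathbb R^n$ by $(Sv)_i=n^{-1/2}\ip{Z_i}{v}$. Then $S^*S$ is the sample version of $C$, and $nSJS^*$ has entries $\ip{Z_i}{JZ_j}$. For the $j$th coordinate vector $e_j$ of $\Hs_+$ and any $n\times n$ matrix $B$,
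\begin{equation}\label{eq:resid}
(B-\lambda_jI)Se_j=(B-SJS^*)Se_j+SJ(S^*S-C)e_j.
\end{equation}
The two terms on the right are the edge noise and the sampling error of $C$. Identity \eqref{eq:resid} leads to the following deterministic bound, proved in Appendix \ref{app:est}.

\begin{lemma}\label{lem:det}
Assume (A1--A2). Let $B$ be symmetric, $\eta=\|B-SJS^*\|_{\rm op}$ and $\epsilon=\|S^*S-C\|_{\rm HS}$. There is $c_0>0$, depending only on the constants in (A2), with the following property. If $\eta+p^{\alpha/2}\epsilon\le c_0p^{-\beta}$, then the $p$ largest eigenvalues $\theta_1,\dots,\theta_p$ of $B$ are positive and simple, and their unit eigenvectors $b_j$, signed so that $\ip{b_j}{Se_j}\ge0$, satisfy
\[
\sum_{j\le p}\|\theta_j^{1/2}b_j-Se_j\|^2\lesssim p^{2\beta-\alpha+1}\eta^2+p^{2\beta}\epsilon^2.
\]
The same holds for $-B$ and the coordinate vectors of $\Hs_-$.
\end{lemma}

\subsection{Recovering the distribution}
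Adding the errors from truncation and sampling gives a bound that implies Theorem 4.4 of \citet{Lei21}.

\begin{theorem}[Estimation of the GRD]\label{thm:dist}
Under the conditions of Theorem \ref{thm:nodes},
\[
\dw(\hat F_A,F)=O_P\big(p^{\beta}n^{-1/2}+p^{-(\alpha-1)/2}+n^{-1/p}\big).
\]
In particular, $\hat F_A$ is consistent if $p\to\infty$ and $p=o(\log n)$.
\end{theorem}

\section{Discussion}
\paragraph{The role of uncorrelated components}
The path densities are unchanged by every transform that preserves the \krein inner product, including hyperbolic rotations. The condition $JC=CJ$ makes the sign of the spectrum of $T$ agree with the splitting of $\K$. This is what lets Step 3 recover two Gram matrices instead of only their difference.

\paragraph{Sparse graphs}
Lemma \ref{lem:det} allows any input matrix. When edge probabilities are multiplied by $\rho_n$, \citet{Lei21} uses a trimmed adjacency matrix $\tilde{\mathbf A}_n$, and argues from \citet{CRV15} that $B=\tilde{\mathbf A}_n/(n\rho_n)$ has $\eta=O_P((n\rho_n)^{-1/2})$. We do not reprove that concentration bound. Given it, the lemma yields squared error $O_P(p^{2\beta-\alpha+1}/(n\rho_n)+p^{2\beta}/n)$ over his range $p=o(n^{1/(2\beta+\alpha)}\wedge(n\rho_n)^{1/(2\beta)})$.

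\appendix
\section{Proofs for Section \ref{sec:grd}}\label{app:grd}
\begin{proof}[Proof of Corollary \ref{cor:corr}]
We use the standard fact that every Borel probability measure on a Polish space is the image of Lebesgue measure on $[0,1]$ under a Borel map.

Weakly isomorphic graphons generate the same graph law, because $h(s_i)$ are iid uniform when $h$ preserves measure. By Theorem \ref{thm:main}, the map is well defined on equivalence classes.

For injectivity, suppose $Q=Q_+\oplus Q_-$ sends $F_W$ to $F_{W'}$, and let $Z(\cdot),Z'(\cdot)$ be as in Theorem \ref{thm:exist}. For uniform $s,s'$, the vectors $QZ(s)$ and $Z'(s')$ have the same law. Draw a vector from this law, and then draw $s$ and $s'$ from their respective conditional laws given that value. This couples two uniform variables so that $QZ(s)=Z'(s')$ almost surely. Write the law of $(s,s')$ as the image of Lebesgue measure under $(h,h')$. Then $h,h'$ preserve measure and $QZ\circ h=Z'\circ h'$ almost everywhere. Taking \krein inner products shows that $W$ and $W'$ are weakly isomorphic.

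For surjectivity, write $F$ as the law of $Z(s)$ for uniform $s$, and put $W(s,t)=\ip{Z(s)}{JZ(t)}$. Up to a null set this is a graphon. Its operator is $RJR^*$, where $Rv=\ip{Z(\cdot)}{v}$ satisfies $\|R\|_{\rm HS}^2=\E\|Z\|^2<\infty$. So $W$ is trace-class. Since $F_W$ and $F$ generate the same graph law, $F_W\ot F$ by Theorem \ref{thm:main}.
\end{proof}

\section{Proofs for Section \ref{sec:est}}\label{app:est}
\begin{proof}[Proof of Lemma \ref{lem:det}]
For $j\le p$ put
\[
u_j=Se_j,\qquad\epsilon_j=\|(S^*S-C)e_j\|,\qquad r_j=\eta\lambda_j^{1/2}+\epsilon_j,\qquad g_j=c_1j^{-\beta}.
\]
Then $\sum_j\epsilon_j^2\le\epsilon^2$, $g_j\le\lambda_j$, and $|\lambda_k-\lambda_j|\ge g_j$ for $k\ne j$. For small $c_0$ we have $\|S\|_{\rm op}\lesssim1$ and $\big|\|u_j\|^2-\lambda_j\big|\le\epsilon_j\le\lambda_j/2$. So \eqref{eq:resid} gives
\begin{equation}\label{eq:r}
\|(B-\lambda_jI)u_j\|\lesssim r_j.
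\end{equation}

\emph{Eigenvalues.} Let $\theta_1\ge\dots\ge\theta_n$ be the eigenvalues of $B$. By \eqref{eq:r}, one of them lies within distance $\lesssim r_j\lambda_j^{-1/2}\lesssim\eta+p^{\alpha/2}\epsilon$ of $\lambda_j$. For small $c_0$ it lies in $I_j=[\lambda_j-g_p/4,\lambda_j+g_p/4]$. The intervals $I_1,\dots,I_p$ are disjoint subsets of $(0,\infty)$.

Let $P$ be the projection onto $\Hs_+$. Then $SJS^*\preceq SPS^*$, and $SPS^*$ has the same nonzero eigenvalues as $PS^*SP$, which is within $\epsilon$ of $PCP$. For $k>p$ and small $c_0$, Weyl's inequality gives
\[
\theta_k\le\lambda_k+\epsilon+\eta\le\lambda_{p+1}+g_p/4,
\]
which is below $I_p$. Hence each $I_j$ contains exactly one eigenvalue, namely $\theta_j$. It follows that
\begin{equation}\label{eq:loc}
|\theta_j-\lambda_j|\lesssim r_j\lambda_j^{-1/2},\qquad|\theta_k-\lambda_j|\ge g_j/2\quad(k\ne j).
\end{equation}

\emph{Eigenvectors.} Write $u_j=tb_j+v$ with $t\ge0$ and $v\perp b_j$. Expanding \eqref{eq:r} in the eigenbasis of $B$ and using \eqref{eq:loc} gives $\|v\|\lesssim r_j/g_j$. Moreover $\big|t-\|u_j\|\big|\le\|v\|$, and
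\[
\big|\|u_j\|-\theta_j^{1/2}\big|\le\frac{\epsilon_j+|\lambda_j-\theta_j|}{\|u_j\|}\lesssim\frac{r_j}{\lambda_j}\le\frac{r_j}{g_j}.
\]
Thus $\|\theta_j^{1/2}b_j-u_j\|\lesssim r_j/g_j$, and
\[
\sum_{j\le p}\frac{r_j^2}{g_j^2}\lesssim\eta^2\sum_{j\le p}j^{2\beta-\alpha}+p^{2\beta}\sum_{j\le p}\epsilon_j^2\le p^{2\beta-\alpha+1}\eta^2+p^{2\beta}\epsilon^2.
\]
For the negative component, replace $(B,J)$ by $(-B,-J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Take $B=\mathbf A_n/n$. Since $S^*S$ is an average of the iid operators $Z_i\otimes Z_i$ with mean $C$, we have $\E\epsilon^2\le\E\|Z\|^4/n$.

A symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$ has norm at most $c\sqrt n$ with probability at least $1-4e^{-n}$, for an absolute constant $c$ \citep[Corollary 4.4.8]{Vershynin18}. Given the $Z_i$, this applies to the off-diagonal part of $\mathbf A_n-nSJS^*$. The diagonal part has norm at most $\max_i\|Z_i\|^2\le(\sum_i\|Z_i\|^4)^{1/2}=O_P(\sqrt n)$. So $\eta=O_P(n^{-1/2})$.

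Therefore $\eta+p^{\alpha/2}\epsilon=o_P(p^{-\beta})$, and Lemma \ref{lem:det} applies with probability tending to one. The vectors $\sqrt n\,\theta_j^{1/2}b_j$ and $\sqrt n\,Se_j$ are matching columns of $\hat{\mathbf Z}$ and $\mathbf Z^{(p)}$, and similarly for the negative component. The result follows because $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Let $\hat F$ be the empirical law of $Z_1,\dots,Z_n$. By (A1--A2), $\tau_m:=\E\|Z-Z^{(m)}\|\lesssim m^{-(\alpha-1)/2}$. Matching the rows of $\hat{\mathbf Z}$ with the $Z_i$ and using Theorem \ref{thm:nodes} gives $\dw(\hat F_A,\hat F)=O_P(p^\beta n^{-1/2}+\tau_p)$. It remains to show
\[
\E\,\dw(\hat F,F)\lesssim p^{-(\alpha-1)/2}+n^{-1/p},
\]
which we do by the usual discretization \citep[cf.][]{Dudley69}. The left side is at most $2\E\|Z\|$, so we may assume $10\le p\le\log n$.

Put $m=\lfloor p/8\rfloor$ and $\delta=n^{-1/p}$. The ball of radius $1/\delta$ in the $2m$-dimensional space $\{z^{(m)}:z\in\K\}$ has a $\delta$-net with at most $(3/\delta^2)^{2m}$ points. Let $\pi(z)$ be a nearest net point to $z^{(m)}$ if $\|z\|\le1/\delta$, and $0$ otherwise. Then $\|\pi(z)\|\le\|z\|+1$ and
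\[
\E\|Z-\pi(Z)\|\le\tau_m+\delta+\delta\,\E\|Z\|^2\lesssim p^{-(\alpha-1)/2}+n^{-1/p}.
\]
This bounds the expected cost of replacing $F$ and $\hat F$ by their images $q$ and $\hat q$ under $\pi$. Leaving common mass in place and moving the rest through the origin shows that $\dw(\hat q,q)\le\sum_v\|v\|\,|\hat q_v-q_v|$. By Cauchy--Schwarz,
\[
\E\,\dw(\hat q,q)\le\sum_v\|v\|\sqrt{q_v/n}\lesssim(3/\delta^2)^mn^{-1/2}\le3^{p/8}n^{-1/4}\le n^{-1/10}\le n^{-1/p},
\]
where the last two steps use $p\le\log n$ and $p\ge10$.
\end{proof}

\end{document}
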